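\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\makeatletter\@addtoreset{thm}{section}\makeatother

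\begin{document}

\title{The Siegel--Weil Formula for Non-Semisimple Algebras with Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Siegel--Weil formula for an arbitrary finite-dimensional algebra
with involution over a number field, in a range that depends only on the
largest semisimple subquotient of the symplectic or quadratic module.
\end{abstract}

\section{Introduction}

The Siegel--Weil formula identifies the average of a theta function over one
member of a dual pair with an Eisenstein series on the other. Weil \cite{W2}
proved it in the convergent range for dual pairs attached to semisimple algebras
with involution, and it has since been extended beyond that range, see
\cite{KR,GQT}. Much less is known when the algebra has a radical. Garland and Zhu
\cite{GZ1} treated $k[t]/(t^N)$ with the trivial involution, as the main step
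towards their formula for loop groups \cite{GZ2}. For a symplectic module with
$2n$ generators and a quadratic space of dimension $m$ they assume $m>6n+2$. If
the quadratic space is isotropic they need a further inequality, which grows
with the length of the module. They deduce the convergence of their Eisenstein
series from Godement's criterion on a loop group, and remark that they have no
finite-dimensional proof. Theta integrals over formal power series were studied
further in \cite{LZ,CZ}. We know of no result for general algebras. In this
paper we remove the semisimplicity hypothesis from Weil's theorem.

We first fix some notation. Let $k$ be a number field with adele ring $\BA$. Let
$A$ be a finite-dimensional $k$-algebra with a $k$-linear involution $*$, let $J$
be its radical, and let $\varepsilon=\pm1$. Let $V$ be a finitely generated
projective right $A$-module with a non-degenerate $\varepsilon$-hermitian form,
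and let $H$ be its unitary group, which is in general not reductive. Put
$\bar V=V/VJ$, and let $m$ be the largest integer such that $A^m$ is a direct
summand of $V$. Let $M$ be a finite-dimensional left $A$-module, not necessarily
projective, with a non-degenerate $k$-bilinear form satisfying
\[
\pair{x,y}=-\varepsilon\pair{y,x},\qquad \pair{ax,y}=\pair{x,a^*y}\quad(a\in A).
\]
We assume that $M$ has a Lagrangian submodule, that is, a submodule with
$L=L^\perp$.

The space $W=V\otimes_AM$ is symplectic over $k$. Let $\CS$ be its adelic Weil
representation and $\theta$ the theta functional. Every Lagrangian submodule $L$
gives a Schr\"odinger model $f\mapsto f_L$ of $\CS$ (see Section 2.2). For
$f\in\CS$ we define the theta integral and the Eisenstein series by
\begin{equation}
I(f)=\int_{[H]}\theta(\omega(h)f)\,dh,\qquad E(f)=\sum_Lf_L(0).
\end{equation}
Here $[H]=H(k)\backslash H(\BA)^1$ has volume $1$, and $L$ runs over all
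Lagrangian submodules of $M$. The \textbf{width} $w(M)$ is the largest
$k$-dimension of a semisimple subquotient of $M$. Our main theorem is the
following.

\begin{thm}\label{main}
Let $n$ be an integer with $w(M)\le2n$. Suppose that $m>4n+2$, or that $\bar V$
is anisotropic and $m>2n+2$. Then for every $f\in\CS$ both $I(f)$ and $E(f)$
converge absolutely, and
\[
I(f)=E(f).
\]
\end{thm}

The convergence of $E(f)$ comes from a count of rational points. Let $\Ht(L)$ be
the height of $L$ in the Grassmannian of $M$.

\begin{thm}\label{count}
If $w(M)\le2n$, then $\sum_L\Ht(L)^{-s}$ converges for $s>n+1$, and $E(f)$
converges absolutely for $m>2n+2$.
\end{thm}

Both bounds in Theorem \ref{count} are optimal for all split symplectic modules
over algebras with $A/J=k$ (Remark \ref{sharp}). So for anisotropic $\bar V$ the
range in Theorem \ref{main} cannot be enlarged in general. For isotropic $\bar V$
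and $2n+2<m\le4n+2$ we obtain the convergence of $E(f)$, but we do not prove the
identity.

The modules of \cite{GZ1} have width $2n$. In that case we replace $6n+2$ by
$2n+2$ or $4n+2$, we remove the condition involving the length, and the proof is
finite-dimensional. For $A=k[x,y]/(x^N,y^N)$ and $M=A^2$ the dimension is $2N^2$
and the width is $2N$.

For a general algebra the Lagrangian submodules do not form finitely many orbits
under a group. For example, let $\varepsilon=1$ and $A=k\oplus J$, with $J^2=0$
and $*=-1$ on $J$. Let a basis of $J$ act on $M=Z\oplus Z^\vee$ through symmetric
maps $Q_i:Z\to Z^\vee$. The projections to $Z$ of the Lagrangian submodules are
exactly the subspaces on which all the forms $Q_i$ vanish. By a Veronese
embedding, every projective variety is an intersection of quadrics containing no
line. So the terms of $E(f)$ can be fibred over the rational points of an
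arbitrary variety, and Godement's criterion is not available.

We prove Theorem \ref{count} by a descent on Lagrangian subspaces, using the
geometry of numbers. Theorem \ref{main} is reduced to Weil's theorem by induction
on the radical. The form of $E(f)$ and the sorting of orbits by the submodule
they generate follow \cite{W2,GZ1}. Integrating first over the kernel of
reduction and then unfolding is a technique used for power series rings in
\cite{LZ,CZ}. The constant term in Section 6 is computed as in Rallis's tower
property \cite{R}.

In Section 2 we set up the dual pair and the models of the Weil representation.
Section 3 contains the proof of Theorem \ref{count}. In Section 4 we recall the
semisimple case. In Section 5 we establish the convergence of the theta integral.
In Section 6 we treat the case $J\neq0$ and finish the proof of Theorem
\ref{main}.

\section{Weil Representation}

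In this section we collect the formulas that will be used later. We fix a
non-trivial character $\psi$ of $k\backslash\BA$. Adelic affine spaces and
unipotent groups carry their Tamagawa measures. Tensor products are over $A$.

\subsection{The Dual Pair}
The form on $V$ satisfies $(va,v'a')=a^*(v,v')a'$ and
$(v',v)=\varepsilon(v,v')^*$. The symplectic form on $W$ is
\[
\pair{v\otimes x,v'\otimes x'}=\pair{x,(v,v')x'}.
\]
Let $X$ be a left $A$-module. For $\xi\in V\otimes X$ and $v\in V$ define
$\xi(v)\in X$ by $(v'\otimes x)(v)=(v,v')x$. The set $\Im\xi=\{\xi(v):v\in V\}$
is a submodule. Since $V$ is projective and self-dual, $\xi$ lies in $V\otimes Y$
if and only if $\Im\xi\subseteq Y$.

Let $\fE=\End_A(V)$, with the adjoint involution $\dagger$. It is spanned by the
operators $e_{v,v'}:u\mapsto v(v',u)$. For a $*$-stable ideal $\fri$ of $A$, the
operators with $v\in V\fri$ span the $\dagger$-stable ideal $\Hom_A(V,V\fri)$. We
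have
\begin{equation}\label{rankone}
e_{v,v'}\,\xi=v\otimes\xi(v'),\qquad \pair{v\otimes x,\xi}=\pair{x,\xi(v)},
\end{equation}
the second formula for $X=M$. In particular $(V\otimes Y)^\perp=V\otimes Y^\perp$
for every submodule $Y\subseteq M$.

If $\fri\subseteq J$, the map from $H$ to the unitary group of $V/V\fri$ has
unipotent kernel and is surjective on points over any $k$-algebra. Indeed, an
isometry lifts to an automorphism $g$ of $V$, and then $g(g^\dagger g)^{-1/2}$ is
an isometric lift. For $\fri=J$ we write this as $1\to U\to H\to\bar H\to1$.

Let $H(\BA)^1$ be the subgroup of $H(\BA)$ on which all $k$-rational characters
of $H$ have absolute value $1$. For $m\ge3$ the quotient $[H]$ has finite volume,
and it is compact if $\bar V$ is anisotropic. The group $H(\BA)^1$ preserves the
measure on $(V\otimes X)_\BA$ for every $X$. For any group, $[\,\cdot\,]$ denotes
the analogous quotient with its invariant probability measure.

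\subsection{Models and the Theta Functional}
For a Lagrangian subspace $\Lambda\subseteq W$, let $\CS_\Lambda$ be the space of
functions $f$ on $W_\BA$ that are Schwartz--Bruhat on a complement of $\Lambda$
and satisfy
\begin{equation}\label{model}
f(\lambda+x)=\psi(\tfrac12\pair{x,\lambda})f(x),\qquad\lambda\in\Lambda_\BA .
\end{equation}
Put $\theta(f)=\sum_{\xi\in W/\Lambda}f(\xi)$. For another Lagrangian subspace
$\Lambda'$, the partial Fourier transform
\begin{equation}\label{fourier}
f\longmapsto\int_{\Lambda'_\BA/(\Lambda\cap\Lambda')_\BA}
\psi(\tfrac12\pair{\lambda',x})f(\lambda'+x)\,d\lambda'
\end{equation}
is an isomorphism $\CS_\Lambda\to\CS_{\Lambda'}$. These isomorphisms preserve
$\theta$ and are compatible with composition \cite{W1}. We use them to identify
all the models with one space $\CS$, and write $f_\Lambda$ for the realization of
$f\in\CS$ in $\CS_\Lambda$.

For a Lagrangian submodule $L$ we write $f_L=f_{V\otimes L}$ and define
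\[
(\omega(h)f)_L(x)=f_L(h^{-1}x),\qquad h\in H(\BA)^1 .
\]
This action does not depend on $L$, because $h$ preserves the measure in
\eqref{fourier}.

Let $K\subseteq M$ be an isotropic submodule. It lies in a Lagrangian submodule,
for instance in $K+(L\cap K^\perp)$. If $L\supseteq K$, the restriction of $f_L$
to $(V\otimes K^\perp)_\BA$ is invariant under $(V\otimes K)_\BA$. It defines a
vector $f^K$ in the Weil representation of $V\otimes(K^\perp/K)$, which by
\eqref{fourier} does not depend on $L$. The map $f\mapsto f^K$ is surjective and
$H(\BA)^1$-equivariant, and
\begin{equation}\label{reduce}
\theta(f^K)=\sum_{\xi\in V\otimes(K^\perp/L)}f_L(\xi),\qquad
(f^K)_{L/K}(0)=f_L(0).
\end{equation}

\subsection{Split Modules}
For a module $X$, let $A$ act on $X^\vee=\Hom_k(X,k)$ by
$(a\lambda)(x)=\lambda(a^*x)$. Let $M(X)=X\oplus X^\vee$, with the form
$\pair{x+\lambda,x'+\lambda'}=\lambda'(x)-\varepsilon\lambda(x')$. Width is
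subadditive and invariant under duality, so $w(M(X))\le2w(X)$.

For a module $Y$, let $\CB(Y)$ be the space of bilinear forms $\beta$ on $Y$ with
$\beta(y,y')=\varepsilon\beta(y',y)$ and $\beta(ay,y')=\beta(y,a^*y')$. Such a
form gives an $H$-invariant symmetric form $\beta_V$ and a quadratic form
$q_\beta$ on $V\otimes Y$:
\[
\beta_V(v\otimes y,v'\otimes y')=\beta(y,(v,v')y'),\qquad
q_\beta(x)=\tfrac12\beta_V(x,x).
\]
The Lagrangian submodules of $M(X)$ are the modules
$L=\{y+\lambda:y\in Y,\ \lambda|_Y=\beta(\cdot,y)\}$, where $Y\subseteq X$ is a
submodule and $\beta\in\CB(Y)$. Let $\phi$ be the restriction of $f_{X^\vee}$ to
$(V\otimes X)_\BA$. It is an arbitrary Schwartz--Bruhat function, and by
\eqref{model} and \eqref{fourier}
\begin{equation}\label{split}
\begin{split}
\theta(\omega(h)f)&=\sum_{\xi\in V\otimes X}\phi(h^{-1}\xi),\\
f_L(0)&=E(Y,\beta,\phi):=\int_{(V\otimes Y)_\BA}\phi(x)\psi(q_\beta(x))\,dx .
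\end{split}
\end{equation}

\section{The Eisenstein Series}

In this section we prove Theorem \ref{count}. We assume $w(M)\le2n$ throughout.

\subsection{Heights}
A \textbf{metrized space} is a finite-dimensional $k$-space $F$ with an
$\mathcal O_k$-lattice and hermitian norms at the archimedean places. Its
subspaces, quotients and dual are again metrized. We put
$\Ht(F)=\exp(-\widehat{\deg}\,F)$, where $\widehat{\deg}$ is the Arakelov degree,
not divided by $[k:\mathbb Q]$. For subspaces of $k^d$ this is the height of
\cite{S}. We have $\Ht(F)=\Ht(F')\Ht(F/F')$ and $\Ht(F^\vee)=\Ht(F)^{-1}$.

Let $\mu_i(F)$ be the least $R$ such that the lines of height at most $R$ span a
subspace of dimension at least $i$. Let $b(F)=\mu_1(F^\vee)^{-1}$ be the largest
height of a one-dimensional quotient of $F$, and put $b(0)=1$. We use the
following facts, in which $r=\dim F$ and the constants depend only on $k$ and $r$.
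\begin{enumerate}[(H1)]
\item $\prod_i\mu_i(F)\asymp\Ht(F)$ and $\mu_r(F)\asymp b(F)$.
\item If $F$ is spanned by lines of height at most $R$, then it contains
$O(R^r/\Ht(F))$ such lines.
\item A quotient of $F$ of dimension $j$ has height $\ll b(F)^j$.
\item $b(F)\le\max(b(F'),b(F/F'))$ for every subspace $F'$.
\end{enumerate}
A line of height $R$ contains a non-zero lattice vector of norm
$\ll R^{1/[k:\mathbb Q]}$ at every archimedean place. So (H1) and (H2) are
Minkowski's second theorem, Mahler's transference theorem and the usual lattice
point count, applied to the underlying $\mathbb Z$-lattice \cite{C}. Fact (H3)
follows from (H1) for the dual of the quotient. For (H4), a linear form on $F$
either has non-zero restriction to $F'$ or factors through $F/F'$.

We now fix a metrization of $M$ and a basis $a_1,\dots,a_g$ of $J$. From here on,
implied constants may depend on these data. We call a linear map \textbf{bounded}
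if its norm at each place $v$ is at most $C_v$, for fixed constants $C_v$ that
equal $1$ for almost all $v$. A bounded map sends a line $\ell$ either to zero or
to a line of height $\ll\Ht(\ell)$. The $a_i$ induce bounded maps on all
$J$-stable subquotients of $M$ and on their duals. For subspaces
$Z\subseteq Z'\subseteq M$, the form on $M$ induces an isomorphism
\begin{equation}\label{dual}
Z^\perp/Z'^\perp\cong(Z'/Z)^\vee
\end{equation}
which is bounded and has bounded inverse. Every subspace of $M$ has height $\gg1$.

\subsection{The Width}
Over a commutative local algebra with residue field $k$, the width is the
Dilworth number \cite{Wa}. The next lemma uses a supermodularity argument that is
standard in that subject, cf.\ \cite[Section 4.2]{Gu}.

\begin{lem}\label{shrink}
Every subspace $Z\subseteq M$ satisfies $\dim JZ\ge\dim Z-2n$.
\end{lem}
\begin{proof}
Put $\delta(Z)=\dim Z-\dim JZ$. Since $J(Z+Z')=JZ+JZ'$ and
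$J(Z\cap Z')\subseteq JZ\cap JZ'$, we have
\[
\delta(Z+Z')+\delta(Z\cap Z')\ge\delta(Z)+\delta(Z').
\]
So there is a unique largest subspace $Y$ at which $\delta$ attains its maximum.
As $\delta(uZ)=\delta(Z)$ for $u\in A^\times$, the space $Y$ is stable under
$A^\times$, and hence under $A$. Therefore $\delta(Y)=\dim Y/JY\le2n$.
\end{proof}

\begin{lem}\label{socle}
Let $Y\subseteq Y'$ be subspaces of $M$ with $JY'\subseteq Y$, and let
$r=\dim Y'/Y$. If $B\gg1$ and $b(Y)\ll B$, then
\[
\Ht(Y'/Y)\gg B^{r-2n}.
\]
\end{lem}
\begin{proof}
By Lemma \ref{shrink}, $r\le2n$. Let $1\le i\le\dim Y'-2n$, and let $Z$ be the
span of the lines in $Y'$ of height at most $\mu_{i+2n}(Y')$. The subspace $JZ$ of
$Y$ has dimension at least $i$, and it is spanned by the images of these lines
under the $a_j$. Hence
\[
\mu_i(Y)\ll\mu_{i+2n}(Y').
\]
At most $2n-r$ minima of $Y$ are not covered by these inequalities, and each of
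them is $\ll B$. All minima of $Y'$ are $\gg1$. So (H1) gives
$\Ht(Y)\ll B^{2n-r}\Ht(Y')$.
\end{proof}

\subsection{Descent}
Let $\CL$ be the set of $J$-stable Lagrangian subspaces of $M$. It contains all
Lagrangian submodules. Let $b_0$ be a large constant. The implied constants below
do not depend on it.

\begin{lem}\label{descent}
To each $L\in\CL$ with $b(L)>b_0$ one can attach $L'\in\CL$ with the following
properties. The space $K=L\cap L'$ has codimension one in $L$, and the numbers
$b=b(L)$ and $\rho=\Ht(L'/K)^{-1}$ satisfy
\begin{gather*}
\Ht(L/K)\asymp b,\qquad b(K)\ll b,\qquad b(L')\ll b,\\
1\ll\rho\ll b,\qquad \Ht(L)\asymp b\rho\,\Ht(L').
\end{gather*}
\end{lem}
\begin{proof}
Take a line of height $1/b$ in $L^\vee$. As long as some $a_i$ does not kill it,
replace it by its image under $a_i$. Since $J$ is nilpotent, after a bounded
number of steps we reach a line of height $\asymp1/b$ that is killed by $J$. Its
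kernel $K\subset L$ contains $JL$, and $\Ht(L/K)\asymp b$. If $K/K'$ is a line,
then $\Ht(L/K')\ll b^2$ by (H3), so $\Ht(K/K')\ll b$. Thus $b(K)\ll b$.

Consider the plane $P=K^\perp/K$. By \eqref{dual} we have
$\Ht(K^\perp/L)\asymp1/b$ and $\Ht(P)\asymp1$. Each $a_i$ kills the lines $L/K$
and $K^\perp/L$, so it induces a bounded map $K^\perp/L\to L/K$. If this map were
non-zero we would have $b\ll1/b$, which is false for $b_0$ large. Hence $JP=0$,
and every isotropic line in $P$ gives an element of $\CL$.

We claim that $P$ contains an isotropic line of height $\ll1$. If the form is
alternating, this follows from (H1). Suppose it is symmetric. Let $e$ span $L/K$,
and let $e'$ be the isotropic vector with $\pair{e,e'}=1$. At each place $v$,
\eqref{dual} provides $y\in P_v$ with $\pair{e,y}=1$ and
$\|y\|_v\ll\|e\|_v^{-1}$. Then $e'=y-\frac12\pair{y,y}e$ satisfies
$\|e'\|_v\ll\|e\|_v^{-1}$. The constants are $1$ for almost all $v$, so
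$\Ht(ke')\ll1/b$. This proves the claim.

Let $L'/K$ be such a line. Then $\rho\gg1$, and $L'\ne L$ for $b_0$ large. The
line $L/K$ maps onto $K^\perp/L'$, which has height $\asymp\rho$, so $\rho\ll b$.
By (H4), $b(L')\ll b$. Finally $\Ht(L)/\Ht(L')=\rho\,\Ht(L/K)\asymp b\rho$.
\end{proof}

We fix such a choice for every $L$ and call $L'$ the \textbf{parent} of $L$.

\begin{lem}\label{children}
Let $L'\in\CL$ and $B,R>0$. The number of $L$ with parent $L'$ for which
$B\le b<2B$ and $R\le\rho<2R$ is $O((BR)^{n+1})$.
\end{lem}
\begin{proof}
We may assume that such an $L$ exists. Then $1\ll R\ll B$ and $b(L')\ll B$. The
hyperplane $K$ is determined by the line $\ell=K^\perp/L'$ in $M/L'$. This line is
killed by $J$ and has height $\asymp R$. Let $F$ be the span of all the lines
$\ell$ that occur, and let $r=\dim F$. By (H2), the number of these lines is
$\ll R^r/\Ht(F)$.

We bound $\Ht(F)$ from below in two ways. First, Lemma \ref{socle} with $Y=L'$
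gives $\Ht(F)\gg B^{r-2n}$. Second, choose one of the lines $\ell$. Then $F/\ell$
is a subspace of $M/K^\perp$, so by \eqref{dual} it is dual to a quotient of $K$
of dimension $r-1$. Since $b(K)\ll B$, (H3) gives $\Ht(F)\gg RB^{1-r}$.

If $r\ge n+1$, the first bound and $R\ll B$ show that the number of $K$ is
\[
\ll R^rB^{2n-r}\ll R^{n+1}B^{n-1}.
\]
If $r\le n$, the second bound and $R\gg1$ show that it is
\[
\ll(RB)^{r-1}\ll R^{n+1}B^{n-1}.
\]
For each $K$ that occurs, the plane $K^\perp/K$ has height $\asymp1$ and is spanned
by two lines of height $\ll B$. By (H2) there are $O(B^2)$ choices for $L/K$.
\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of Theorem \ref{count}]
Let $s>n+1$. We apply Lemma \ref{children} with $B$ and $R$ running over powers of
$2$, where $B>b_0/2$ and $R\gg1$. This gives
\[
\sum_{L\text{ with parent }L'}\Ht(L)^{-s}
\ll\Ht(L')^{-s}\sum_{B,R}(BR)^{n+1-s}\ll b_0^{\,n+1-s}\Ht(L')^{-s}.
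\]
Choose $b_0$ so large that the left side is at most $\frac12\Ht(L')^{-s}$, and
that $\Ht(L)\ge2\Ht(L')$ whenever $L'$ is the parent of $L$. Passing repeatedly to
the parent, we always arrive at an element with $b(L)\le b_0$. By (H3) these
elements have bounded height, so there are finitely many of them. Hence
\[
\sum_{L\in\CL}\Ht(L)^{-s}\le2\sum_{b(L)\le b_0}\Ht(L)^{-s}<\infty .
\]

Now fix a metrization of $W$, a Lagrangian subspace $\Lambda_0$, and $f\in\CS$.
Every Lagrangian subspace has the form $\Lambda=\gamma^{-1}\Lambda_0$ with
$\gamma\in\Sp(W)(k)$, and $f_\Lambda(0)=(\omega(\gamma)f)_{\Lambda_0}(0)$, where
$\omega$ is the unitary Weil representation of the metaplectic group. The function
$g\mapsto|(\omega(g)f)_{\Lambda_0}(0)|$ is continuous on $\Sp(W)(\BA)$. It
transforms on the left under the stabilizer of $\Lambda_0$ by
$|\det(p|\Lambda_0)|^{1/2}$. In an Iwasawa decomposition $\gamma=p\kappa$ we have
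$\Ht(\Lambda)\asymp|\det(p|\Lambda_0)|^{-1}$. Therefore
\[
|f_\Lambda(0)|\ll_f\Ht(\Lambda)^{-1/2}.
\]
Write $V=A^m\oplus V_1$ as a module. Then
$\Ht(V\otimes L)\asymp\Ht(L)^m\Ht(V_1\otimes L)\gg\Ht(L)^m$. So
$|f_L(0)|\ll_f\Ht(L)^{-m/2}$, and $E(f)$ converges absolutely when $m/2>n+1$.
\end{proof}

\begin{rmk}\label{sharp}\upshape
Suppose $A/J=k$, $\varepsilon=1$ and $M=M(X)$ with $n=w(X)\ge1$. Choose
$Y\subseteq X$ with $\dim Y/JY=n$, and let $K$ be the sum of $JY$ and the
annihilator of $Y$ in $X^\vee$. Then $K^\perp/K$ is a symplectic space of
dimension $2n=w(M)$ on which $A$ acts by scalars. All its Lagrangian subspaces
give Lagrangian submodules of $M$, and their height series diverges at $s=n+1$
\cite{FMT}. By \eqref{reduce}, every classical Siegel Eisenstein series of genus
$n$ attached to $\bar V$ is a subseries of some $E(f)$. The range of absolute
convergence of those series is exactly $m>2n+2$.
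\end{rmk}

\section{The case $J=0$}

In this section $A$ is semisimple, so $w(M)=\dim M$. We use the following theorem
of Weil \cite[Th\'eor\`eme 1, Proposition 8, Th\'eor\`eme 5]{W2}. Let $A$ be
simple, and let $V$ and $X$ have lengths $m'$ and $n'$ as $A$-modules. If
$m'>2n'+2$, then for $M=M(X)$ and every $f$, both $I(f)$ and $E(f)$ converge
absolutely and $I(f)=E(f)$. Weil's condition is $m'>2n'+4\epsilon'-2$, where
$\epsilon'\in[0,1]$ depends on the type of the involution, so it follows from ours.

\begin{prop}\label{base}
If $J=0$, $\dim M\le2n$ and $m>2n+2$, then $I(f)$ converges absolutely and
$I(f)=E(f)$.
\end{prop}
\begin{proof}
Every Lagrangian submodule has a Lagrangian complement, so $M=M(X)$ with
$\dim X\le n$. The algebra $A$ is a product of $*$-stable factors. Each factor is
either simple or a product of two simple algebras exchanged by $*$. A
Schwartz--Bruhat function is dominated by a non-negative pure tensor for the
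resulting decomposition, and tempered distributions are determined by their values
on pure tensors. So by \eqref{split} it suffices to treat a single factor.

If $A$ is simple, then $m'\ge m$ and $n'\le n$, and Weil's theorem applies.

Otherwise, let $e$ be a central idempotent with $e^*=1-e$, and take $X=eM$. Then
$\CB(Y)=0$ for all $Y\subseteq X$, and $H=\GL_r(D)$ for a division algebra $D$ and
some $r\ge m$. For $Y$ of length $j\le n$, the elements with $\Im\xi=Y$ are the
$r\times j$ matrices over $D$ of rank $j$. They form one orbit of $\SL_r(D)$, and
the stabilizer is an extension of $\SL_{r-j}(D)$ by a vector group. Both groups
have Tamagawa number $1$ \cite[Chapter III]{W3}. The complement of the orbit has
codimension at least $2$, so the adelic points of the orbit have full measure.
Unfolding gives Siegel's mean value formula
\[
\int_{[\SL_r(D)]}\sum_{\Im\xi=Y}\phi(h^{-1}\xi)\,dh=\int_{(V\otimes Y)_\BA}\phi(x)\,dx .
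\]
The right side is invariant under $H(\BA)^1$, so the same formula holds with $[H]$
in place of $[\SL_r(D)]$. We now sum over $Y$. For $\phi\ge0$ the sum is finite by
Theorem \ref{count}, and the general case follows.
\end{proof}

We will apply the following observation twice. It is proved by induction on
$\dim Y$.

\begin{lem}\label{inversion}
Let $\CY$ be a set of subspaces of a finite-dimensional space, and let $a,c$ be
absolutely summable functions on $\CY$. If
$\sum_{Y'\subseteq Y}a(Y')=\sum_{Y'\subseteq Y}c(Y')$ for all $Y\in\CY$, then $a=c$.
\end{lem}

\begin{prop}\label{primitive}
If $J=0$ and $m>2\dim X+2$, then
\[
\int_{[H]}\sum_{\Im\xi=X}\phi(h^{-1}\xi)\,dh=\sum_{\beta\in\CB(X)}E(X,\beta,\phi),
\]
and both sides converge absolutely.
\end{prop}
\begin{proof}
Absolute convergence follows from Theorem \ref{count} and from Proposition
\ref{base}, applied to a non-negative majorant of $\phi$. For a submodule
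$Y\subseteq X$, let $a(Y)$ and $c(Y)$ be the two sides with $Y$ in place of $X$.
Proposition \ref{base} for the modules $M(Y)$ is the hypothesis of Lemma
\ref{inversion}.
\end{proof}

\section{The Theta Integral}

We return to an arbitrary algebra $A$. The aim of this section is the following
bound.

\begin{prop}\label{majorant}
Let $X$ be a finite-dimensional $A$-module. Suppose that $\bar V$ is anisotropic
or that $m>2w(X)+2$. Then for every Schwartz--Bruhat function $\phi$ on
$(V\otimes X)_\BA$,
\[
\int_{[H]}\sum_{\xi\in V\otimes X}|\phi(h^{-1}\xi)|\,dh<\infty .
\]
\end{prop}

In the anisotropic case $[H]$ is compact and the sum converges locally uniformly.
So we assume $m>2w(X)+2$, and we may take $\phi\ge0$. By Theorem \ref{count} for
$M(X)$, the sum $\sum_{Y,\beta}|E(Y,\beta,\phi)|$ is finite. It therefore suffices
to prove, for each submodule $Y\subseteq X$, that
\begin{equation}\label{goal}
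\int_{[H]}\sum_{\Im\xi=Y}\phi(h^{-1}\xi)\,dh\le\sum_{\beta\in\CB(Y)}|E(Y,\beta,\phi)|.
\end{equation}
We fix $Y$, put $\bar Y=Y/JY$, and regard $\CB(\bar Y)$ as a subspace of $\CB(Y)$.

\subsection{Step 1: The Orbits of the Unipotent Radical}
Let $\fj=\Hom_A(V,VJ)$ be the radical of $\fE$. Let $\fh$ be the space of
hermitian elements of $\fj$, and put $\widetilde U=1+\fj$. The map
$(u,s)\mapsto u(1+s)^{1/2}$ is an isomorphism of varieties
$U\times\fh\to\widetilde U$.

Fix $\xi\in V\otimes Y$ with $\Im\xi=Y$. By \eqref{rankone}, $\fE\xi=V\otimes Y$
and $\fj\xi=V\otimes JY$. So $\widetilde U$ acts transitively on the affine space
$\CA=\xi+V\otimes JY$. Put
\[
\fa=\{e\in\fE:e\xi=0\},\quad \fa_1=\fa\cap\fj,\quad
\fb=\{e+e^\dagger:e\in\fa_1\},\quad Q=\fh/\fb .
\]
The stabilizer of $\xi$ in $\widetilde U$ is $T=1+\fa_1$. It acts on $1+\fh$ by
$t\mapsto d^\dagger td$. Since $\fa_1$ is a left ideal, this action preserves each
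coset $t+\fb$. The differential $e\mapsto te+e^\dagger t$ of the orbit map is onto
$\fb$, and orbits of unipotent groups are closed. So $T$ is transitive on $t+\fb$.
We define a polynomial map
\[
\pi:\CA\to Q,\qquad \pi(g\xi)=g^\dagger g-1 \bmod\fb\qquad(g\in\widetilde U).
\]

\begin{lem}\label{forms}
There is an isomorphism $\beta\mapsto\lambda_\beta$ from $\CB(Y)/\CB(\bar Y)$ onto
$Q^\vee$ such that $q_\beta(x)=q_\beta(\xi)+\lambda_\beta(\pi(x))$ for $x\in\CA$.
\end{lem}
\begin{proof}
Put $\lambda_\beta(s)=\frac12\beta_V(s\xi,\xi)$ for $s\in\fh$. Then
$\lambda_\beta(e+e^\dagger)=\beta_V(e\xi,\xi)$ for $e\in\fj$. So $\lambda_\beta$
vanishes on $\fb$, and $\lambda_\beta=0$ if and only if $\beta(JY,Y)=0$. The stated
identity follows from $q_\beta(g\xi)=\frac12\beta_V(g^\dagger g\xi,\xi)$. It remains
to prove surjectivity.

We first show that if $e\in\fa$ and $e+e^\dagger\in\fj$, then $e+e^\dagger\in\fb$.
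Choose an idempotent $p\in\fa$ with $\fa=\fE p+\fa_1$. Modulo $\fj$ we have
$e\equiv ep$ and $e\equiv-e^\dagger$, hence $e\equiv p^\dagger ep$. The element
$y=\frac12p^\dagger(e-e^\dagger)p$ is skew, lies in $\fa$, and is congruent to $e$.
So $e-y\in\fa_1$ and $e+e^\dagger=(e-y)+(e-y)^\dagger\in\fb$.

Consequently any $\lambda\in Q^\vee$ extends to a linear form on all hermitian
elements of $\fE$ that vanishes on $e+e^\dagger$ for every $e\in\fa$. The formula
\[
\widetilde\beta(e\xi,e'\xi)=\lambda(e^\dagger e'+e'^\dagger e),\qquad e,e'\in\fE,
\]
then defines a symmetric form on $V\otimes Y$, for which the adjoint of $c\in\fE$
is $c^\dagger$. It corresponds to an $\fE$-linear map
$V\otimes Y\to V\otimes Y^\vee$. As $V$ is a projective generator, Morita
equivalence shows that this map comes from a unique $A$-linear map $Y\to Y^\vee$.
Thus $\widetilde\beta=\beta_V$ for a unique $A$-invariant form $\beta$. The
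symmetry of $\widetilde\beta$ gives $\beta\in\CB(Y)$, and $\lambda_\beta=\lambda$.
\end{proof}

\subsection{Step 2: Integration over the Unipotent Radical}

\begin{lem}\label{unfold}
Let $\Phi\ge0$ be a continuous function on $\CA(\BA)$. There is a lower
semicontinuous function $\Phi_*:Q_\BA\to[0,\infty]$ such that
\[
\int_{[U]}\sum_{\eta\in\CA(k)}\Phi(u^{-1}\eta)\,du=\sum_{z\in Q}\Phi_*(z),
\qquad
\int_{Q_\BA}\Phi_*\,\kappa=\int_{\CA(\BA)}\Phi\cdot(\kappa\circ\pi)
\]
for every continuous $\kappa\ge0$ on $Q_\BA$.
\end{lem}
\begin{proof}
A linear complement of $\fa_1$ in $\fj$ gives a section of $\widetilde U\to\CA$, so
$\widetilde U\cong\CA\times T$. Choose a continuous $\Psi\ge0$ on
$\widetilde U(\BA)$ with $\Phi(g\xi)=\int_{T(\BA)}\Psi(gd)\,dd$. Put
\[
\Psi_*(g^\dagger g)=\int_{U(\BA)}\Psi(ug)\,du,\qquad
\Phi_*(z)=\int_{1+z+\fb_\BA}\Psi_*(t)\,dt .
\]
By Fatou's lemma $\Phi_*$ is lower semicontinuous. The isomorphisms
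$U\times\fh\cong\widetilde U\cong\CA\times T$ of affine spaces over $k$ preserve
Tamagawa measures, and this gives the second formula. For the first, the left side
equals
\[
\int_{[U]}\int_{[T]}\sum_{\gamma\in\widetilde U(k)}\Psi(u^{-1}\gamma d)\,dd\,du
=\int_{[T]}\sum_{t\in1+\fh}\Psi_*(d^\dagger td)\,dd .
\]
Each coset $1+z+\fb$ with $z\in Q$ is a homogeneous space of the unipotent group
$T$, and $T$ preserves its Lebesgue measure. Unipotent groups have trivial Galois
cohomology and Tamagawa number $1$. So this coset contributes $\Phi_*(z)$.
\end{proof}

\subsection{Step 3: Fej\'er Means}
Choose a complement $\CB_1$ of $\CB(\bar Y)$ in $\CB(Y)$, and a F{\o}lner sequence
of finite sets $\Omega_j$ in the countable abelian group $\CB_1$. These choices do
not involve $\xi$. The functions
$c_j(\beta)=|\Omega_j\cap(\Omega_j+\beta)|/|\Omega_j|$ have finite support, take
values in $[0,1]$, and tend to $1$ pointwise. By Lemma \ref{forms}, the functions
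\[
\kappa_j(z)=\sum_{\beta\in\CB_1}c_j(\beta)\psi(\lambda_\beta(z))
=\frac1{|\Omega_j|}\Big|\sum_{\beta\in\Omega_j}\psi(\lambda_\beta(z))\Big|^2
\]
are probability densities on the compact group $Q\backslash Q_\BA$, and they
converge weakly to the point mass at $0$. The function
$z\mapsto\sum_{z'\in Q}\Phi_*(z+z')$ is non-negative and lower semicontinuous. So
Lemma \ref{unfold} gives
\begin{equation}\label{fejer}
\int_{[U]}\sum_{\eta\in\CA(k)}\Phi(u^{-1}\eta)\,du
\le\liminf_j\int_{\CA(\BA)}\Phi(x)\kappa_j(\pi(x))\,dx .
\end{equation}

We take $\Phi(x)=\phi(h^{-1}x)$ with $h\in H(\BA)^1$. Define Schwartz--Bruhat
functions on $(V\otimes\bar Y)_\BA$ by
\[
\phi_\beta(\bar x)=\int_{(V\otimes JY)_\BA}\phi(x+y)\psi(q_\beta(x+y))\,dy .
\]
Since $\psi(q_\beta(\xi))=1$, the integral on the right of \eqref{fejer} equals
$\sum_\beta c_j(\beta)\phi_\beta(\bar h^{-1}\bar\xi)$. In particular this sum is
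non-negative.

By Nakayama's lemma, $\{\xi:\Im\xi=Y\}$ is the disjoint union of the sets $\CA(k)$
lying over the elements $\bar\xi\in V\otimes\bar Y$ with $\Im\bar\xi=\bar Y$. We sum
\eqref{fejer} over these $\bar\xi$ and integrate over $[\bar H]$. By Fatou's lemma,
the left side of \eqref{goal} is at most
\[
\liminf_j\sum_{\beta\in\CB_1}c_j(\beta)
\int_{[\bar H]}\sum_{\Im\bar\xi=\bar Y}\phi_\beta(\bar h^{-1}\bar\xi)\,d\bar h .
\]
As $\dim\bar Y\le w(X)$, Proposition \ref{primitive} applies to $A/J$. It evaluates
the integral as $\sum_{\beta'\in\CB(\bar Y)}E(Y,\beta+\beta',\phi)$. Since
$0\le c_j\le1$, we obtain \eqref{goal}, and Proposition \ref{majorant} is proved.
\qed

\section{The case $J\ne0$}

In this section we prove Theorem \ref{main} by induction on $\dim A$, starting from
Proposition \ref{base}. The series $E(f)$ converges absolutely by Theorem
\ref{count}. The plan is to take the constant term of $\theta$ along an abelian
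normal subgroup of $H$. This constant term is assembled from theta functionals of
modules over a smaller algebra.

Let $\fri$ be the last non-zero power of $J$, so that $\fri^*=\fri$ and $\fri^2=0$.
Put $A'=A/\fri$ and $V'=V/V\fri$, and let $H'$ be the unitary group of $V'$. The
kernel of $H\to H'$ is the vector group
\[
N=\{1+\nu:\nu\in\Hom_A(V,V\fri),\ \nu^\dagger=-\nu\}.
\]
The submodule $\fri M$ is isotropic, and its orthogonal is
$M_0=\{x\in M:\fri x=0\}$. We choose a Lagrangian submodule $L_0$ with
$\fri M\subseteq L_0\subseteq M_0$.

\subsection{Step 1: The Constant Term}
Let $\CY$ be the set of submodules $Y\supseteq M_0$ with $\pair{\fri Y,Y}=0$. For
$\xi\in W/(V\otimes L_0)$, the submodule $Y(\xi)=\Im\xi+M_0$ is well defined and
depends only on the $H(k)$-orbit of $\xi$. For $Y\in\CY$ we put
\[
\theta_Y(f)=\sum_{\xi\in W/(V\otimes L_0),\ Y(\xi)=Y}f_{L_0}(\xi).
\]

\begin{lem}\label{constant}
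For every $f\in\CS$,
\[
\int_{[N]}\theta(\omega(u)f)\,du=\sum_{Y\in\CY}\theta_Y(f).
\]
\end{lem}
\begin{proof}
Let $u=1+\nu\in N(\BA)$. Since $\nu\xi\in(V\otimes L_0)_\BA$, formula \eqref{model}
gives
\[
f_{L_0}(u^{-1}\xi)=\psi(\tfrac12\pair{\nu\xi,\xi})f_{L_0}(\xi).
\]
So the integration keeps exactly those $\xi$ for which $\pair{\nu\xi,\xi}=0$ for all
skew $\nu$. For any $e\in\Hom_A(V,V\fri)$ we have
$\pair{(e-e^\dagger)\xi,\xi}=2\pair{e\xi,\xi}$. The condition is therefore that
$\pair{e\xi,\xi}=0$ for all such $e$. By \eqref{rankone} this means that
$\pair{a\xi(v'),\xi(v)}=0$ for all $a\in\fri$ and $v,v'\in V$. Since $\fri M_0=0$ and
$\pair{\fri M,M_0}=0$, it is equivalent to $Y(\xi)\in\CY$.
\end{proof}

Let $Y\in\CY$ and $K=Y^\perp$. Then $K\subseteq\fri M\subseteq L_0\subseteq Y$ and
$\fri Y\subseteq K$. So $K$ is isotropic and $Y/K$ is an $A'$-module. It has width at
most $2n$ and contains the Lagrangian submodule $L_0/K$. Every submodule between
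$M_0$ and $Y$ belongs to $\CY$, so by \eqref{reduce}
\begin{equation}\label{partial}
\sum_{Y'\in\CY,\ Y'\subseteq Y}\theta_{Y'}(f)=\theta(f^K).
\end{equation}

\subsection{Step 2: Matching the Terms}
We have $w(M/L_0)\le2n$. So under either hypothesis of Theorem \ref{main},
Proposition \ref{majorant} applies to $X=M/L_0$. It shows that
\[
\int_{[H]}\sum_{\xi\in W/(V\otimes L_0)}|f_{L_0}(h^{-1}\xi)|\,dh<\infty .
\]
Hence $I(f)$ converges absolutely, and the numbers
\[
a(Y)=\int_{[H]}\theta_Y(\omega(h)f)\,dh\qquad(Y\in\CY)
\]
are absolutely summable. By Lemma \ref{constant}, $I(f)=\sum_{Y\in\CY}a(Y)$.

On the other side, $L+M_0\in\CY$ for every Lagrangian submodule $L$, because
$\pair{\fri L,L}=0$. So $E(f)=\sum_{Y\in\CY}c(Y)$, where
\[
c(Y)=\sum_{L+M_0=Y}f_L(0).
\]

\begin{prop}
For every $Y\in\CY$ we have $a(Y)=c(Y)$.
\end{prop}
\begin{proof}
Let $K=Y^\perp$. The triple $(A',V',Y/K)$ satisfies the hypotheses of Theorem
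\ref{main}, and $\dim A'<\dim A$. By \eqref{partial}, the induction hypothesis and
\eqref{reduce},
\[
\sum_{Y'\subseteq Y}a(Y')=\int_{[H']}\theta(\omega(h)f^K)\,dh
=\sum_{L\supseteq K}f_L(0).
\]
A Lagrangian submodule $L$ contains $K$ if and only if $L\subseteq Y$, that is, if and
only if $L+M_0\subseteq Y$. So the last sum equals $\sum_{Y'\subseteq Y}c(Y')$, and
Lemma \ref{inversion} applies.
\end{proof}

Summing over $Y\in\CY$ gives $I(f)=E(f)$, which completes the proof of Theorem
\ref{main}.

\end{document}
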